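\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Surf}{\mathcal{X}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}

\title{Multi-parameter signatures satisfying Chen's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all polynomial warping invariants that satisfy Chen's identity.
The classification covers any number of parameters, any set of directions of
concatenation, and any rule for combining the pieces. For images and both
directions, these invariants are the polynomials in the corner values, in
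iterated sums along the four sides, and in sums over $2\times2$ patches. Every
other invariant requires $n/2-O(1)$ continuously chosen real numbers to be
passed across a cut of length $n$. In the continuum we deduce that an analytic,
reparametrization invariant feature of surfaces with Chen's identity is a
function of the base point, the signatures of the sides, and Kapranov's surface
signature.
\end{abstract}

\tableofcontents

\section{Introduction}

The signature of a path can be assembled from the signatures of its pieces.
This identity of Chen \cite{Che54} is the algebraic axiom of rough path theory
\cite{Lyo98}, and it makes signatures of long time series cheap to compute. It
also holds for the \emph{iterated-sums signature}, whose coefficients span the
polynomial invariants of time warping \cite{DET20}.

Diehl and Schmitz \cite{DS22} carried the invariant theory over to images.
Their \emph{two-parameter sums signature} collects polynomial features that do
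not change when rows or columns are repeated. It obeys Chen's identity when two
images are placed corner to corner, but not when an image is cut in two. They
asked whether formulas of Chen type for several concatenations can be combined
into an efficient dynamic program. Behind this lies a question that every
proposal for a signature of images or surfaces has met:
\emph{which invariant features can be assembled from the features of the pieces?}

We answer this question for polynomial and for analytic features.
\begin{itemize}
\item There is a universal warping invariant with Chen's identity, which we
call the \emph{cell signature}. A polynomial invariant satisfies the identity,
in even the weakest sense, if and only if it is a polynomial in the cell
signature (Theorem~\ref{thm:main}).
\item For surfaces, reparametrization invariance and Chen's identity force a
feature to factor through Kapranov's signature and the boundary data
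(Theorem~\ref{thm:surface} and Corollary~\ref{cor:kapranov}).
\item Passing non-invariant information between the pieces does not help,
unless its amount grows linearly with the length of the cut
(Theorem~\ref{thm:gap}).
\end{itemize}

\bigskip
\textbf{Related work}

Signatures of images built from iterated integrals are studied in
\cite{GLNO22,DEHT24,ARS26}. Each satisfies a restricted form of Chen's
identity. Fast algorithms for parts of the sums signature, based on cumulative
sums, appear in \cite{DS22,DISW25}.

Kapranov's surface signature \cite{Kap15}, developed further in
\cite{Lee24,CDET24}, is multiplicative in both directions. The results closest
to ours are two uniqueness theorems for it. Lee \cite{Lee24} shows that every
continuous surface holonomy in a crossed module of Banach algebras factors
through it. Bischoff and Lee \cite{BL25} show that it is the only continuous
natural transformation into Kapranov's crossed module that extends the path
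signature. They also split it into a boundary part and an abelian part. Both
theorems take a crossed module, and with it invariance under thin homotopy, as
given. We assume neither. To our knowledge, the discrete invariants with Chen's
identity had not been classified.

That two compatible products must commute is the argument of Eckmann and Hilton
\cite{EH62}; compare also \cite{Tei86}. We use a version of it in
Lemma~\ref{lem:grid}. It only moves pieces that are separated by blank lines,
and a gluing formula (Lemma~\ref{lem:glue}) reduces arbitrary images to that
situation. The resulting alternating sum over cells resembles the
Hammersley--Clifford factorization of Markov fields \cite{Bes74}. Our conclusion
is a relative of Minsky and Papert's theorem that topological predicates of
finite order depend only on the Euler number \cite{MP69}. In counting the real
numbers that cross a cut we follow Abelson \cite{Abe80}.

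\bigskip
\textbf{Notation}

An \textbf{array} with $p$ parameters is a map
\[
X:\prod_{a=1}^p\{0,\dots,n_a\}\to\R^d,\qquad n_a\ge0.
\]
Its domain is its \textbf{box}. For $p=2$ we call $X$ an \textbf{image}, and
for $p=0$ it is a vector. Fixing the $a$-th coordinate gives an
\textbf{$a$-slice}, which is \textbf{blank} if it vanishes. A \textbf{warping}
along the axis $a$ repeats some of the $a$-slices in place. We write $\sim$ for
the equivalence relation generated by warpings along all axes.

If the last $a$-slice of $X$ equals the first $a$-slice of $Y$, then $X$ and
$Y$ are \textbf{composable}. The \textbf{concatenation} $X\oplus_aY$ glues them
along this common slice, the \textbf{seam}.

\subsection{Cutting an image in two}\label{sec:cut}

Let $p=2$ and $d=1$. Extend an image $X$ by zeros to the right and below, and
let $Z_{i,j}=X_{i+1,j+1}-X_{i+1,j}-X_{i,j+1}+X_{i,j}$. One coefficient of the
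sums signature is
\begin{equation}\label{eq:example}
F(X)=\sum_{i<i',\;j<j'}Z_{i,j}^2\,Z_{i',j'}^2 .
\end{equation}
It takes the values $18$ and $2$ on the images
\[
\begin{bmatrix}0&0&0&0&0\\0&1&0&0&0\\0&0&0&0&0\\0&0&0&1&0\\0&0&0&0&0\end{bmatrix},
\qquad
\begin{bmatrix}0&0&0&0&0\\0&0&0&1&0\\0&0&0&0&0\\0&1&0&0&0\\0&0&0&0&0\end{bmatrix}.
\]
Cut both along the middle column. The two left halves are equivalent under
warping, and so are the two right halves. Hence no warping invariants of the
halves determine $F$.

In contrast, let $\varphi$ be a polynomial on $2\times2$ matrices that vanishes
whenever the two rows, or the two columns, agree. The sum of $\varphi$ over all
$2\times2$ patches of an image is a warping invariant, and it is additive under
both concatenations. Iterated sums along a side of the image satisfy Chen's
identity as well. We shall prove that these examples, with the corner values,
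generate all others.

\subsection{Illustration of the classification}\label{sec:illustration}

The images
\[
\begin{bmatrix}0&0&0&0&0\\0&0&1&0&0\\0&1&1&1&0\\0&0&1&0&0\\0&0&0&0&0\end{bmatrix},
\qquad
\begin{bmatrix}0&0&0&0&0&0&0\\0&1&1&1&0&0&0\\0&1&0&1&0&1&0\\0&1&1&1&0&0&0\\0&0&0&0&0&0&0\end{bmatrix}
\]
have blank sides. Both contain each patch with a single $1$ twice and each patch
with three $1$'s once. All their other patches have equal rows or equal columns.
By Corollary~\ref{cor:analytic}, no analytic warping invariant with Chen's
identity in both directions tells them apart.

This is not a formal consequence of the identity. Consider the number of
connected components of the set of non-zero pixels, which is $1$ on the left and
$2$ on the right. The components of a concatenation arise by joining the
components of the pieces along the runs of non-zero pixels on the seam. Warping
preserves the components, the order of these runs, and their incidence. So the
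number of components of a concatenation depends only on the warping classes of
the pieces. Some regularity is therefore needed in our results.

Section~\ref{sec:cell} defines the cell signature and states the classification.
Section~\ref{sec:surfaces} treats surfaces, and Section~\ref{sec:algo} the cost
of a cut. The longer proofs are collected in Section~\ref{sec:proofs}.

\section{The cell signature}\label{sec:cell}

\begin{definition}
A real function $F$ on arrays is an \textbf{invariant} if $X\sim X'$ implies
$F(X)=F(X')$. It is a \textbf{polynomial invariant} if there is a $k$ such that,
on every box, $F$ is a polynomial of degree at most $k$ in the entries. It is an
\textbf{analytic invariant} if it is real analytic on every box.
\end{definition}

\begin{lemma}\label{lem:finite}
The polynomial invariants of degree at most $k$ form a finite-dimensional space,
spanned by homogeneous invariants.
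\end{lemma}
\begin{proof}
Warping is linear, so homogeneous components of invariants are invariants. Set a
slice to zero and repeat it. This shows that the coefficient of a monomial does
not change when a slice that it does not involve is repeated. Hence all
coefficients are determined by those on boxes with all $n_a\le2k$.
\end{proof}

\begin{definition}\label{def:chen}
An invariant $F$ has the \textbf{Chen property} along the axis $a$ if
\[
F(X\oplus_aY)=F(X'\oplus_aY')
\]
whenever both pairs are composable, $X\sim X'$ and $Y\sim Y'$.
\end{definition}

This is the least one can ask of Chen's identity. Let $S$ be any warping
invariant map, with values in any set, and suppose that
$S(X\oplus_aY)=m_a(S(X),S(Y))$ for some map $m_a$. Then every real function of
$S$ has the Chen property along $a$. Nothing is required of $m_a$, and $S$ may
have infinitely many components.

\subsection{Faces and cells}

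Fix a non-empty set $J\subseteq\{1,\dots,p\}$ of axes along which we wish to
concatenate. The main case is that $J$ contains all axes.

A \textbf{face} declares each axis in $J$ to be \emph{lower}, \emph{upper} or
\emph{free}. Its dimension is the number of free axes. Faces of dimension $0$
and $1$ are \textbf{corners} and \textbf{edges}. A \textbf{cell} $Q$ of a face
is a subset of the box. Its $a$-th coordinate is $0$ for a lower axis and $n_a$
for an upper axis, and it ranges over a set $\{i-1,i\}$ for a free axis. The
coordinates outside $J$ are unrestricted.

For a face of dimension $r$, we read the restriction $X_Q$ as an array with
$p-|J|$ parameters and values in $(\R^d)^{2^r}$. It is \textbf{degenerate} if
its two halves along some free axis coincide. A \textbf{cell function} is a
polynomial invariant of such arrays that vanishes on the degenerate ones. If $J$
contains all axes, this is simply a polynomial in the entries of the cell that
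vanishes on degenerate cells.

\begin{definition}\label{def:cellsig}
The \textbf{cell signature} of $X$ consists of the following numbers, where
$\varphi,\varphi_1,\dots,\varphi_m$ range over the cell functions:
\begin{enumerate}
\item $\varphi(X_Q)$, for the cell $Q$ of a corner;
\item $\displaystyle\sum_{i_1<\dots<i_m}\varphi_1(X_{Q_{i_1}})\cdots\varphi_m(X_{Q_{i_m}})$,
for the consecutive cells $Q_1,Q_2,\dots$ of an edge;
\item $\displaystyle\sum_Q\varphi(X_Q)$, summed over the cells of a face of
dimension at least two.
\end{enumerate}
We denote by $\B_J$ the algebra generated by these functions of $X$.
\end{definition}

A warping along an axis in $J$ can only insert degenerate cells. A warping along
another axis changes no cell function. So $\B_J$ consists of polynomial
invariants.

\begin{example}
Let $p=2$. For $J=\{1,2\}$ we obtain the corner values, iterated sums along the
four sides, and the patch sums of Section~\ref{sec:cut}. The iterated sums of
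\cite{DET20} arise when each $\varphi_l(x,x')$ is a monomial in $x'-x$.

For $J=\{2\}$ we obtain the invariants of the first and the last column, and
iterated sums, from left to right, of one-parameter invariants of the
two-column strips.
\end{example}

\subsection{Classification}

\begin{theorem}\label{thm:main}
For a polynomial invariant $F$, the following are equivalent.
\begin{enumerate}
\item\label{it:B} $F\in\B_J$.
\item\label{it:bilinear} $F$ lies in a finite-dimensional space $W$ of
polynomial invariants with the following property. For all $a\in J$ and $G\in W$
there are finitely many $G_i',G_i''\in W$ such that, for all composable $X,Y$,
\[
G(X\oplus_aY)=\sum_iG_i'(X)\,G_i''(Y).
\]
\item\label{it:chen} $F$ has the Chen property along every axis in $J$.
\item\label{it:blank} The condition of Definition~\ref{def:chen} holds for all
$a\in J$ and all pairs whose seams are blank.
\end{enumerate}
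\end{theorem}

The proof is given in Section~\ref{sec:mainproof}. The theorem extends to
analytic features, so the cell signature is universal among these too.

\begin{corollary}\label{cor:analytic}
Let $F$ be an analytic invariant with the Chen property along every axis in $J$.
Then each homogeneous term of its Taylor series at zero lies in $\B_J$, and
$F(X)$ is determined by the cell signature of $X$.

For $p=2$ and $J=\{1,2\}$, two images have the same cell signature if and only
if their corresponding sides are equivalent and they have the same multiset of
non-degenerate $2\times2$ patches.
\end{corollary}
\begin{proof}
Let $F_k(X)$ be the coefficient of $t^k$ in $F(tX)$. Invariance and the Chen
property are identities $F(U)=F(U')$ for a set of pairs $(U,U')$ that is stable
under scaling. So $F_k$ inherits both, and $F_k\in\B_J$ by
Theorem~\ref{thm:main}. If $X$ and $Y$ have the same cell signature, then the
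analytic functions $F(tX)$ and $F(tY)$ of $t\in\R$ have the same Taylor series.
They agree at $t=1$.

In the last statement, sufficiency is clear. For necessity, note that the
degenerate cells form a finite union of linear subspaces. Given finitely many
non-degenerate cells, there is thus a cell function that equals $1$ on a chosen
one and $0$ on the rest. With such functions, the patch sums count the
occurrences of each non-degenerate patch. The iterated sums count subwords of
the sequence of non-degenerate cells on a side, and so determine that sequence.
Together with the corner values, it determines the side up to warping.
\end{proof}

Let $w$ be a linear combination of matrix compositions. Write $\Psi_w(X)$ for
the corresponding coefficient of the sums signature \cite{DS22} of the array $Z$
from Section~\ref{sec:cut}, formed for general $d$. This is a polynomial
invariant, so Theorem~\ref{thm:main} says exactly when it satisfies Chen's
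identity. Very few coefficients do.

\begin{corollary}
There is a constant $C=C(d)$ such that the $w$ of weight $k$ for which $\Psi_w$
has the Chen property along a given axis form a space of dimension at most
$C^k$. The space of all $w$ of weight $k$ has dimension at least $k!$.
\end{corollary}
\begin{proof}
Every permutation matrix gives a matrix composition. The map $w\mapsto\Psi_w$ is
injective, since $Z$ ranges over all finitely supported arrays. It remains to
bound the degree $k$ part of $\B_J$ for $|J|=1$. By \eqref{eq:oneparam} below,
the one-parameter invariants of degree $m$ span a space of dimension at most
exponential in $m$. A generator of $\B_J$ is given by a sequence of cell
functions, and a product of generators by a sequence of generators. As an
integer $k$ has $2^{k-1}$ compositions, both steps preserve exponential growth.
\end{proof}

\section{Surfaces and Kapranov's signature}\label{sec:surfaces}

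Let $\Surf$ be the space of continuous maps $X:[0,1]^2\to\R^d$ that are $C^2$ on
each closed rectangle of some finite rectangular grid. We give it the norm
\[
\|X\|_\infty+\|\partial_1X\|_\infty+\|\partial_2X\|_\infty+\|\partial_1\partial_2X\|_\infty .
\]
A warping of $X$ is a surface $X\circ(\gamma_1\times\gamma_2)$, where
$\gamma_1,\gamma_2$ are non-decreasing piecewise linear surjections of $[0,1]$.
The concatenation $X\oplus_aY$ runs through $X$ on the first half of the axis
$a$ and through $Y$ on the second half. Invariance and the Chen property are
defined as before.

\begin{definition}
A \textbf{polynomial feature} is a continuous function $F:\Surf\to\R$ whose
restrictions to finite-dimensional subspaces are polynomials of uniformly
bounded degree. A function $F$ is an \textbf{analytic feature} if
$t\mapsto F(tX)$ is real analytic on $\R$ for every $X$, and its Taylor
coefficients at $t=0$ are polynomial features of $X$. A feature is
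\textbf{reparametrization invariant} if it is warping invariant and
$F(X\circ\Theta)=F(X)$ for every diffeomorphism $\Theta$ of the square that is
the identity near the boundary and satisfies $X\circ\Theta\in\Surf$.
\end{definition}

For a polynomial map $g$ from $\R^d$ to the bilinear forms on $\R^d$, put
\[
I_g(X):=\int_{[0,1]^2}g(X)(\partial_1X,\partial_2X).
\]
If $g$ is antisymmetric, this is the integral of a polynomial $2$-form over $X$.

\begin{theorem}\label{thm:surface}
Let $F$ be a warping invariant polynomial feature.
\begin{enumerate}
\item $F$ has the Chen property along both axes if and only if it is a
polynomial in $X(0,0)$, the signature coefficients of the four sides of $X$, and
integrals $I_g(X)$.
\item If such an $F$ is reparametrization invariant, then all the $g$ can be
taken antisymmetric.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:surfaceproof}. Applying the theorem to
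Taylor coefficients, exactly as in Corollary~\ref{cor:analytic}, gives the
following.

\begin{corollary}\label{cor:kapranov}
A reparametrization invariant analytic feature with the Chen property along both
axes is determined by $X(0,0)$, the signatures of the four sides, and the
integrals of all polynomial $2$-forms over $X$.
\end{corollary}

These are the data of Kapranov's signature. Indeed, Bischoff and Lee \cite{BL25}
show that the surface signature of a smooth surface is equivalent to two pieces
of information. One is the signature of the boundary loop. The other is the list
of integrals of monomial $2$-forms over the surface closed off by the cone on
its boundary. The integral over that cone is a line integral of a polynomial
$1$-form, which the base point and the boundary signature determine.

Thus no choice of algebraic target yields an analytic, reparametrization
invariant, multiplicative signature that sees more than Kapranov's signature and
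the sides do. In particular, invariance under thin homotopy is forced.
Analyticity cannot be dropped. For $d\ge2$ the area is additive and
reparametrization invariant, but it increases when a fold is added.

\section{Algorithmic considerations}\label{sec:algo}

By Theorem~\ref{thm:main}, every $F\in\B_J$ can be evaluated by divide and
conquer. Each piece is summarized by $\dim W$ numbers, and two summaries are
merged at constant cost. For other invariants one might hope to use summaries
that are not warping invariant, that are non-linear, or that grow slowly with
the size of the piece. None of this helps.

\begin{definition}
Let $r_F(n)$ be the least $r$ with the following property. For every $a\in J$
and every two boxes with all side lengths $n_b\le n$, there is a continuous map
$\sigma$ from the arrays on the first box to $\R^r$ such that, for composable
arrays $X,Y$ on these boxes, $F(X\oplus_aY)$ is determined by $\sigma(X)$ and
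$Y$.
\end{definition}

The map $\sigma$ may depend on the boxes. The rule that recovers $F$ is
arbitrary, and it has access to all of $Y$, including the seam.

\begin{theorem}\label{thm:gap}
Let $F$ be a polynomial invariant. If $F\in\B_J$, then $r_F$ is bounded.
Otherwise $r_F(n)\ge n/2-O(1)$.
\end{theorem}

The proof is given in Section~\ref{sec:gapproof}. The linear order is attained
by \eqref{eq:example}. For a vertical cut, it suffices to send the part of the
sum that lies in the left piece, together with the row sums of $Z^2$ there.
Horizontal cuts are symmetric.

This answers the question from \cite{DS22} for dynamic programs that merge
summaries of size $o(n)$ in both directions: they exist exactly for
$\B_{\{1,2\}}$. It is not a lower bound on running time. For instance,
\eqref{eq:example} can be computed in linear time by cumulative sums \cite{DS22}.

\section{Technical details and proofs}\label{sec:proofs}

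Throughout Sections~\ref{sec:words}--\ref{sec:gapproof}, $F$ is a polynomial
invariant of degree at most $k$.

\subsection{Words of increments}\label{sec:words}

Fix an axis $a$, and fix the sizes along the other axes. We encode an array with
$a$-slices $x_0,\dots,x_n$ as $[x_0;u_1\cdots u_n]$, where the \textbf{letters}
are the increments $u_i=x_i-x_{i-1}$. Warping along $a$ inserts zero letters.

View $F$ as a polynomial in $x_0$ and the letters. The coefficient of a monomial
then depends only on its factor in $x_0$ and on the sequence of its non-trivial
factors in the letters. This is the one-parameter theory of \cite{DET20}, and it
gives
\begin{equation}\label{eq:oneparam}
F[x_0;u_1\cdots u_n]=\bigl\langle\ell(x_0),\,e(u_1)\cdots e(u_n)\bigr\rangle,
\qquad e(u):=1+\sum_\lambda u^\lambda\,[\lambda].
\end{equation}
Here $\lambda$ runs over the non-constant monomials of degree at most $k$. The
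product is taken in the free associative algebra on the symbols $[\lambda]$,
modulo words of length greater than $k$, and $\ell(x_0)$ is a linear functional
on this algebra. If an element $y$ of the algebra has constant term $1$, then
\begin{equation}\label{eq:power}
y^j=\sum_{m\le k}\binom jm(y-1)^m\qquad\text{for all integers }j.
\end{equation}

For $j\ge0$, let $E_a^jX$ be the array obtained by replacing the slices
$x_0,\dots,x_n$ with the sequence of pairs of slices
\begin{equation}\label{eq:explode}
(x_0x_0),\quad
(x_0x_0)^j,\ (x_0x_1),\ (x_1x_1)^j,\ \dots,\ (x_{n-1}x_n),\ (x_nx_n)^j,\quad
(x_nx_n),
\end{equation}
with one blank slice between consecutive pairs. The exponent $j$ means that the
pair is listed $j$ times. For $\bj=(j_a)_{a\in J}$, let $E^{\bj}$ be the
composition of the commuting operations $E_a^{j_a}$.

\begin{lemma}[Gluing formula]\label{lem:glue}
For every array $X$, the function $\bj\mapsto F(E^{\bj}X)$ is a polynomial, and
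its value at $\bj=(-1,\dots,-1)$ is $F(X)$.
\end{lemma}
\begin{proof}
In \eqref{eq:explode}, the sequence of slices makes $j+1$ excursions from each
$x_i$ to zero and back. Up to zero letters, it is otherwise the original
sequence. In \eqref{eq:oneparam}, this inserts the factor
\[
\bigl(e(-x_i)\,e(x_i)\bigr)^{j+1}
\]
at the $i$-th place. By \eqref{eq:power} this factor is a polynomial in $j$, and
it equals $1$ at $j=-1$. This proves the claim for one axis.

In general, $F(E^{\bj}X)$ is therefore a polynomial in each $j_a$ separately, of
degree at most $k(n_a+1)$. So it is a polynomial in $\bj$. Now set the $j_a$ to
$-1$ one at a time.
\end{proof}

No Chen property has been used so far. We need only the following consequence of
it. Let $b\in J$ and $a\ne b$, and consider arrays in which a fixed $b$-slice is
blank. Encode them along $a$. Let $u$ and $v$ be letters that are supported
before and after the blank slice, respectively. We say that $F$ satisfies the
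\textbf{shear relations} if, in every such situation,
\begin{equation}\label{eq:shear}
F[x;w\,(u+v)\,w']=F[x;w\,u\,v\,w']=F[x;w\,v\,u\,w'].
\end{equation}
Here $x$ and the letters of the words $w,w'$ are arbitrary, subject to vanishing
on the blank slice.

Condition \ref{it:blank} of Theorem~\ref{thm:main} implies \eqref{eq:shear}. To
see this, cut the three arrays along the blank slice. The three first pieces
differ only by zero letters, and so do the three second pieces.

\begin{lemma}\label{lem:prism}
Suppose that $F$ satisfies the shear relations. Fix an axis $a$ and a family of
blank $b$-slices of $X$, with $b\in J\setminus\{a\}$. They cut $X$ into prisms
parallel to the axis $a$. Then $F(X)$ depends on each prism only up to warping
along $a$.
\end{lemma}
\begin{proof}
Any two prisms lie on opposite sides of one of the blank slices. By
\eqref{eq:shear}, we may split each letter into its components in the prisms,
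and then commute components that belong to different prisms. Sort the components
by prism and delete the zero letters. The result depends only on the first slice
and the sequence of non-zero letters of each prism.
\end{proof}

\subsection{Grids of blocks}

Suppose that $F$ satisfies the shear relations. A \textbf{block} is an array
with exactly two slices along each axis in $J$. We read it as an array in the
other $p-|J|$ parameters, with values in $(\R^d)^{2^{|J|}}$. A \textbf{grid} is
a family of blocks $Y=(Y_{\bs})$, indexed by the positions
\[
\bs\in\prod_{a\in J}\{0,\dots,M_a\},\qquad M_a\ge1 .
\]
A position \textbf{belongs to} exactly one face. For this face, the axis $a$ is
lower if $s_a=0$, upper if $s_a=M_a$, and free otherwise.

If the blocks have a common size, lay them out according to their positions,
with one blank slice between neighbouring layers along each axis in $J$. Let
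$G(Y)$ be the value of $F$ on the resulting array. Apply Lemma~\ref{lem:prism}
to each axis outside $J$ in turn. It shows that the blocks can be warped
independently of each other without changing $G$. So $G$ extends to blocks of
unrelated sizes, and it is a polynomial invariant of each block separately.

\begin{lemma}\label{lem:grid}
$G$ is given by a single polynomial, independent of the $M_a$, in finitely many
functions of the following kinds. Here $\psi,\psi_1,\dots,\psi_m$ are polynomial
invariants of blocks.
\begin{enumerate}
\item $\psi(Y_{\bs})$, for a corner position $\bs$.
\item $\sum_{\bs_1<\dots<\bs_m}\psi_1(Y_{\bs_1})\cdots\psi_m(Y_{\bs_m})$, over
the positions that belong to an edge.
\item $\sum_{\bs}\psi(Y_{\bs})$, over the positions that belong to a face of
dimension at least two.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:finite}, the block invariants of degree at most $k$ have a
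finite homogeneous basis that contains $1$. Its other elements vanish on the
zero block. Hence there is a unique expansion
\[
G(Y)=\sum_{L}K(L)\prod_{\bs}L_{\bs}(Y_{\bs}),
\]
where $L$ runs over the labellings of the positions by basis elements. Only
labellings of total degree at most $k$ occur. Call a position \emph{occupied} if
its label is not $1$.

A \emph{move} along $a\in J$ does the following, independently in each line of
positions parallel to $a$. It keeps the labels at both ends of the line. It
relocates the occupied inner positions to other inner positions, preserving
their order. A move may also change $M_a$.

Moves preserve $K$. Indeed, put zero blocks at all unoccupied positions. Each
line of blocks is a prism, and inserting or deleting an inner zero block only
changes how often a blank slice of this prism is repeated. By
Lemma~\ref{lem:prism}, the move does not change $G$. Now compare coefficients.

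The \emph{type} of a labelling records the label of each corner, the word of
non-trivial labels on each edge, and the multiset of non-trivial labels on each
face of dimension at least two. Moves preserve the type. We claim that any two
labellings of the same type are connected by moves.

Call a labelling \emph{spread} if, for every $a\in J$, no two occupied positions
share an inner $a$-coordinate. One move along each axis makes any labelling
spread. In a spread labelling, two occupied positions lie on a common line
parallel to $a$ only if all their other coordinates are at the ends. So they lie
on the same edge or at its corners. Now take two spread labellings of the same
type. Match their occupied positions so that faces, labels and the order on each
edge are respected. For each $a\in J$ in turn, give every occupied position of
the first labelling the $a$-coordinate of its partner. This is a move, and its
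result is again spread. The claim follows.

So $K(L)$ depends only on the type, and there are finitely many types of degree
at most $k$. The sum of $\prod_{\bs}L_{\bs}(Y_{\bs})$ over all labellings of one
type is a product over the faces. Corners and edges contribute functions of the
first two kinds. A face of higher dimension contributes a fixed multiple of
$\sum\psi_1(Y_{\bs_1})\cdots\psi_m(Y_{\bs_m})$, summed over distinct positions.
By inclusion--exclusion on the coincidences among $\bs_1,\dots,\bs_m$, this is a
polynomial in functions of the third kind.
\end{proof}

\subsection{Proof of the classification}\label{sec:mainproof}

\begin{proposition}\label{prop:shear}
If $F$ satisfies the shear relations, then $F\in\B_J$.
\end{proposition}
\begin{proof}
The array $E^{\bj}X$ is the layout of a grid $Y$. Each of its blocks has the
form $X_\pi$, where $\pi=(\pi_a)_{a\in J}$ and $\pi_a$ is the pair of indices of
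the two $a$-slices used. Along the axis $a$, the two end positions carry the
pairs $(0,0)$ and $(n_a,n_a)$. The inner positions carry each pair $(i-1,i)$
once and each pair $(i,i)$ exactly $j_a$ times.

Thus $F(E^{\bj}X)=G(Y)$ is a fixed polynomial in the functions listed in
Lemma~\ref{lem:grid}. We show that each of these is a polynomial in $\bj$ whose
value at $\bj=(-1,\dots,-1)$ lies in $\B_J$, as a function of $X$. The
proposition then follows from Lemma~\ref{lem:glue}.

\emph{Corners.} These functions do not depend on $\bj$, and they are corner
terms of the cell signature.

\emph{Edges.} Take non-commuting symbols $t_1,\dots,t_m$, modulo words of length
greater than $m$, and put $h(y)=1+\sum_l\psi_l(y)\,t_l$. Let $h_{i,i'}$ be the
value of $h$ on the block of this edge with the pair $(i,i')$ along the free
axis. The function in question is the coefficient of $t_1\cdots t_m$ in
\[
h_{0,0}^{\,j}\;h_{0,1}\;h_{1,1}^{\,j}\cdots h_{n-1,n}\;h_{n,n}^{\,j}.
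\]
As in \eqref{eq:power}, this product is a polynomial in $j$. At $j=-1$ it equals
\[
h_{0,0}^{-1}\,(1+\theta_1)\cdots(1+\theta_n),\qquad
\theta_i:=h_{i-1,i}\,h_{i,i}^{-1}-1 .
\]
Each coefficient of $\theta_i$ is a fixed polynomial invariant, evaluated on the
$i$-th cell of the edge, and it vanishes if this cell is degenerate. So it is a
cell function. The coefficients of $h_{0,0}^{-1}$ are corner terms. Expanding
the product gives an element of $\B_J$.

\emph{Higher faces.} Extend $\pi\mapsto\psi(X_\pi)$ multilinearly to formal sums
of pairs. The function in question is obtained by inserting, for each free axis,
the formal sum
\[
\sum_{i=1}^{n}(i-1,i)+j\sum_{i=0}^n(i,i).
\]
This is a polynomial in $j$, and at $j=-1$ it equals
\[
\sum_{i=1}^n\bigl((i-1,i)-(i,i)\bigr)\;-\;(0,0).
\]
Multiply out over the free axes. Each resulting term is a sum over the cells of
one face, whose free axes are those where the first summand was chosen. The
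summed function is a polynomial invariant of the cell. It vanishes on degenerate
cells, because $(i-1,i)-(i,i)$ evaluates to zero when the two slices agree. So
each term belongs to the cell signature.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \ref{it:B}. Homogeneous components of cell functions are cell functions.
Let $W$ be spanned by the products of total degree at most $k$ of generators
built from homogeneous cell functions. Then $F\in W$, and $W$ has finite
dimension by Lemma~\ref{lem:finite}.

Evaluate a generator on $X\oplus_aY$. If $a$ is a lower or an upper axis of its
face, we get its value on $X$ or on $Y$, respectively. If $a$ is free, a sum
over cells is additive, and an iterated sum splits according to how many of its
indices lie in $X$. Multiplying these identities gives \ref{it:bilinear}.

The implications from \ref{it:bilinear} to \ref{it:chen} and from \ref{it:chen}
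to \ref{it:blank} are immediate. Condition \ref{it:blank} implies the shear
relations, and hence \ref{it:B} by Proposition~\ref{prop:shear}.
\end{proof}

\subsection{The cost of a cut}\label{sec:gapproof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If $F\in\B_J$, let $\sigma$ evaluate a basis of $W$.

Otherwise, by Proposition~\ref{prop:shear}, a shear relation fails for some $a$,
$b$, $x$, $u$, $v$ and some blank $b$-slice. Keep these data fixed. We assume
that the word $u+v$ cannot be replaced by $u\,v$. The case of $v\,u$ is the
same, with the zero letters below placed before the letters $t_iu$. For words
$w,w'$ put
\[
D(t;w,w'):=F[x;w\,(tu+v)\,w']-F[x;w\,(tu)\,v\,w'].
\]
This is a polynomial in $t$. It vanishes at $t=0$ by warping invariance, and it
is non-zero for some $w,w'$. Let $\nu\ge1$ be its least order of vanishing at
$t=0$ over all words $w,w'$. Fix words for which
$D(t;w,w')=c\,t^\nu+O(t^{\nu+1})$ with $c\ne0$.

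For $t\in\R^N$ consider the array
\[
[x;\;w\;(t_1u)\,0\;(t_2u)\,0\cdots(t_Nu)\,0\;w'],
\]
and let $X(t)$ be its piece before the blank $b$-slice. Let $Y_i$ be the other
piece after $v$ has been added to the letter $t_iu$. Let $Y_i'$ be the other
piece after $v$ has instead been added to the zero letter that follows $t_iu$.
Neither depends on $t$. Deleting zero letters, we find
\begin{align*}
D_i(t)&:=F(X(t)\oplus_bY_i)-F(X(t)\oplus_bY_i')\\
&\phantom{:}=D\bigl(t_i;\;w\,(t_1u)\cdots(t_{i-1}u),\;(t_{i+1}u)\cdots(t_Nu)\,w'\bigr).
\end{align*}
By the minimality of $\nu$, we have $D_i(t)=t_i^\nu\,C_i(t)$ for a polynomial
$C_i$, and $C_i(0)=c$. At $t=(\tau,\dots,\tau)$, the Jacobian matrix of
$(D_1,\dots,D_N)$ is therefore
\[
\nu c\,\tau^{\nu-1}\,\mathrm{Id}+O(\tau^\nu).
\]
It is invertible for small $\tau\ne0$. So $(D_1,\dots,D_N)$ is injective on some
non-empty open subset of $\R^N$.

A summary $\sigma(X(t))\in\R^r$ determines all the $D_i(t)$. Hence
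$t\mapsto\sigma(X(t))$ is continuous and injective on that open set. Invariance
of domain gives $r\ge N$. The boxes have side length $2N+O(1)$ along $a$, and
fixed side lengths along the other axes.
\end{proof}

\subsection{Surfaces}\label{sec:surfaceproof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}, part 1]
The integrals $I_g$ are warping invariant and additive, and the signatures of
the sides satisfy Chen's identity. This proves sufficiency.

Conversely, let $F$ have the Chen property along both axes. For an image $U$,
let $\widehat U\in\Surf$ be its bilinear interpolation on a uniform grid. The
map $U\mapsto\widehat U$ is linear on each box and takes warpings to warpings.
Up to warping, it also takes concatenations to concatenations. So
$U\mapsto F(\widehat U)$ is a polynomial invariant with the Chen property along
both axes. By Theorem~\ref{thm:main}, it is a fixed polynomial in finitely many
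terms of the cell signature.

Let $X\in\Surf$. After a warping, we may assume that its grid lines lie at
multiples of $1/N_0$. Let $U_N$ be the image obtained by sampling $X$ at mesh
$1/N$, where $N$ runs over the multiples of $N_0$. Then $\widehat{U_N}\to X$ in
norm, so $F(\widehat{U_N})\to F(X)$. It remains to find the limits of the terms
of the cell signature of $U_N$.

The corner terms are polynomials in $X(0,0)$ and the first levels of the side
signatures. On a side, a cell function has the form
$\varphi(x,x+u)=\vartheta(x)u+O(|u|^2)$ with a polynomial $1$-form $\vartheta$.
The iterated sums thus converge to iterated integrals of polynomial $1$-forms.
By the shuffle identity, these are polynomials in the starting point and the
signature coefficients of the side.

Describe a patch by one vertex value $x$, the two increments $u,v$ at that
vertex, and the mixed difference $z$. A cell function vanishes on $\{u=z=0\}$
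and on $\{v=z=0\}$. So each of its monomials contains an entry of $z$, or
entries of both $u$ and $v$. We have $u,v=O(N^{-1})$ and $z=O(N^{-2})$, and
there are $N^2$ patches. Only the monomials $q(x)u^\alpha v^\beta$ and
$q(x)z^\alpha$ contribute in the limit, where superscripts denote components.
They give
\[
\int q(X)\,\partial_1X^\alpha\,\partial_2X^\beta
\qquad\text{and}\qquad
\int q(X)\,\partial_1\partial_2X^\alpha .
\]
The first is an integral $I_g$. In the second, integrate by parts in the first
variable, in which $\partial_2X$ is continuous. The result is an integral $I_g$
plus line integrals of polynomial $1$-forms along two sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}, part 2]
Split each $g$ into its symmetric and antisymmetric parts, and write
\[
F(X)=P\bigl(\beta(X),I_{g_1}(X),\dots,I_{g_m}(X)\bigr).
\]
Here $\beta$ collects the base point, the side signatures and the antisymmetric
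integrals, and $g_1,\dots,g_m$ are symmetric and linearly independent. We show
that $F(X)=P(\beta(X),0)$.

Fix $X$, and choose distinct points $z_1,\dots,z_m$ in the open rectangles of
its grid. Consider the matrix
\[
A(X):=\bigl(g_i(X)(\partial_1X,\partial_1X)\big|_{z_l}\bigr)_{i,l}.
\]
The functions $(x,\xi)\mapsto g_i(x)(\xi,\xi)$ are linearly independent. By
prescribing values and first derivatives at the $z_l$, we find a smooth $X_0$
for which $A(X_0)$ is invertible. Then $A((1-\epsilon)X+\epsilon X_0)$ is
invertible for all but finitely many $\epsilon$. Both sides of the desired
identity are polynomials in $\epsilon$, so we may assume that $A(X)$ is
invertible.

Choose a smooth function $\eta$ with compact support in the unit disc, such that
$|\partial_1\eta|\le\frac12$ and $c:=\int\partial_1\eta\,\partial_2\eta\ne0$. For
small $\delta>0$ and $\tau\in(-2,2)^m$, put
\[
\Theta_\tau(z):=z+\delta\sum_{l=1}^m\tau_l\,\eta\Bigl(\frac{z-z_l}{\delta}\Bigr)\,(1,0).
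\]
This diffeomorphism is supported in disjoint discs inside the open rectangles.
It changes neither $F(X)$ nor $\beta(X)$.

Let $H_{ab}:=g_i(X)(\partial_aX,\partial_bX)$, which is $C^1$ on these discs.
Write $\eta_a$ for $\partial_a\eta$ evaluated at $(z-z_l)/\delta$. On the $l$-th
disc, the integrand of $I_{g_i}(X\circ\Theta_\tau)$ is
\[
(1+\tau_l\eta_1)\,\tau_l\eta_2\;H_{11}\circ\Theta_\tau
\;+\;(1+\tau_l\eta_1)\;H_{12}\circ\Theta_\tau .
\]
The integral of the second term does not depend on $\tau$, since
$1+\tau_l\eta_1$ is the Jacobian determinant of $\Theta_\tau$. In the first
term, rescale the disc and use $\int\partial_2\eta=0$. At $\tau=(1,\dots,1)$
this gives
\[
\frac{\partial}{\partial\tau_l}I_{g_i}(X\circ\Theta_\tau)
=\delta^2\bigl(2c\,A(X)_{i,l}+O(\delta)\bigr).
\]
For small $\delta$ this matrix is invertible. So the vectors
$(I_{g_i}(X\circ\Theta_\tau))_i$ fill an open subset of $\R^m$. The polynomial
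$P(\beta(X),\cdot\,)$ equals $F(X)$ on this set, and hence everywhere.
\end{proof}

\section{Conclusions and outlook}

For paths, Chen's identity costs nothing: every polynomial warping invariant
satisfies it. With two or more parameters and all directions of concatenation,
it leaves only ordered sums along the edges and unordered sums over the higher
faces. The sums signature of \cite{DS22} and the cell signature are thus the two
extremes. The first retains the relative position of image parts. The second is
the most that an analytic invariant can retain while being assembled from
pieces. Several questions remain open.

\begin{itemize}
\item The number of connected components and the area show that our theorems
fail without regularity.
\emph{Can the continuous, finite-dimensional features with Chen's identity be
classified?}

\item Theorem~\ref{thm:gap} separates bounded from linear growth of $r_F$.
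\emph{For images, is $r_F(n)$ always of order $1$, $n$ or $n^2$? Which
invariants have linear order?}

\item The discrete classification holds for all $p$, but we have passed to the
continuum only for $p=2$.
\emph{Are Kapranov's higher holonomies universal in the same sense?}

\item Our proofs warp each axis separately.
\emph{What is the classification for features that are invariant only under
simultaneous warping of all axes?}
\end{itemize}

\end{document}
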